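\documentclass{article}

\usepackage{amsthm,amssymb,amsfonts}
\usepackage{natbib,amsmath}

\def\eq#1{(\ref{eq-#1})}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\e{\varepsilon}
\def\g{\gamma}
\def\E{\mathbb{E}}
\def\p{{\boldsymbol{\pi}}}
\def\avg{\operatorname*{avg}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand*{\apx}{{\rm \textsc{approx-policy}}}
\newcommand*{\sat}{{\rm \textsc{3sat}}}

\begin{document}

\title{On the Complexity of Approximating Stochastic Controllers in POMDPs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the complexity of approximately optimizing a stochastic controller in a discounted POMDP, a question left open by Vlassis, Littman and Barber. Let the POMDP have at most $n$ states and actions, $m$ observations and effective horizon $H$, and let $\rho=\min\{H,\ln n/\ln\ln n\}$. We show that some $\e$-optimal memoryless controller mixes only $O(H\rho/\e)$ actions per observation, and that this bound is tight up to a constant factor. Such a controller can be found in time $\exp(O(\Phi))$, where $\Phi=mH\rho\ln n/\e$. Conversely, for small $\e$ and $(\ln n)^{\Omega(1)}\le mH/\e\le n^{1/10}$, no algorithm runs in time $\exp(\Phi^{1-\Omega(1)})$ unless \sat\ formulas of size $\ell$ can be decided in time $\exp(\ell^{1-\Omega(1)})$. In particular, blind controllers admit a polynomial-time approximation scheme for every fixed discount factor. For longer horizons, under the same hypothesis, they are strictly harder to optimize than unrestricted policies.

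{\bf Keywords:} Partially observable Markov decision process, stochastic controller, approximation scheme, sparse strategies, hardness of approximation, uniformity testing.
\end{abstract}

\section{Introduction}

A partially observable Markov decision process (POMDP) models an agent that has to act without seeing the state of its environment. Optimal planning in this model is PSPACE-hard over a finite horizon \citep{PT87} and undecidable over an infinite one \citep{MHC99}. A common remedy is to search a small class of controllers instead. \citet{VLB12} showed that this search is NP-hard and \textsc{sqrt-sum}-hard already for \emph{blind} stochastic controllers, which draw every action from one fixed distribution.

The exact problem is now fairly well understood. Its generalization to parametric Markov chains is complete for the existential theory of the reals \citep{JKPW21}, and that theory lies in the counting hierarchy \citep{Meiburg26}. Whether controllers are a useful remedy, however, depends on the complexity of \emph{approximate} optimization, which \citet{VLB12} posed as an open question. Approximation is known to be NP-hard for deterministic policies \citep{LGM01} and for memoryless strategies with many observations \citep{BIT24}. Deciding whether small controllers can reach a target with probability arbitrarily close to one is NP-complete \citep{ACSS24}. These results do not say how the difficulty depends on the horizon, the accuracy or the size of the controller.

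We determine this dependence. Normalize costs to $[0,1]$, let $H=1/(1-\g)$ for the discount factor $\g$, and suppose that there are at most $n$ states and actions and $m$ observations. The governing quantity is
\be
 \Phi=\frac{mH}{\e}\cdot\min\Big\{H,\frac{\ln n}{\ln\ln n}\Big\}\cdot\ln n .
 \label{eq-Phi}
\ee
An $\e$-optimal memoryless controller can be found in time $\exp(O(\Phi))$ (Theorem~\ref{thm:upper}). The structural bound behind the algorithm is optimal up to a constant factor, unconditionally (Theorem~\ref{thm:support}). Replacing $\Phi$ by $\Phi^{1-\eta}$ in the running time would give an algorithm for \sat\ that takes time $\exp(O(\ell^{1-\eta/2}))$ on formulas with $\ell$ clauses (Theorem~\ref{thm:lower}). Such an algorithm is excluded by the hypothesis SH of \citet{SH26}. We do not use the stronger exponential time hypothesis, which recent preprints claim to refute. The main cases are as follows.

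\paragraph{Blind Controller, Bounded Horizon} There is a polynomial-time approximation scheme, with running time $n^{O(H^2/\e)}$. The dependence of the exponent on $\e$ cannot be removed unless $\mathrm{FPT}=\mathrm{W}[1]$.

\paragraph{Blind Controller, Polylogarithmic Horizon} Let $H=(\ln n)^\alpha$ with $\alpha>0$, and let $\e$ be a small constant. Under SH the complexity is
\[
 \exp\big((\ln n)^{1+\alpha+\min\{\alpha,1\}\pm o(1)}\big).
\]
The best \emph{unrestricted} policy for the same unobserved process can be approximated in time $\exp(O((\ln n)^{1+\alpha}))$, by trying all action sequences of length $O(H)$. Restricting the search to blind controllers therefore makes planning strictly harder.

\paragraph{Blind Controller, Long Horizon} For $H=n^\alpha$ it is NP-hard to tell an optimal cost close to $0$ from one close to $1$ (Theorem~\ref{thm:np}).

\paragraph{Memoryless and Finite-State Controllers} The exponent for memoryless controllers is linear in the number of observations, whereas that of tree search over unrestricted policies is logarithmic in it. The algorithm extends to controllers with internal nodes.

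\medskip
Several earlier ideas enter the proofs. Searching over uniform distributions on small multisets is the basis of the approximation schemes for fixed-degree polynomials on the simplex \citep{BdK02,dKLP06}. The bound $H^2/\e$ on the number of actions is essentially their argument. The improvement to $H\ln n/(\e\ln\ln n)$ exists because a process with $n$ states cannot remember many past actions. This phenomenon was studied, for sampling with and without replacement from a uniform distribution, by \citet{JT19}, \citet{Dinur20} and \citet{SOS20}. Our proof is different from theirs, and uses a total-variance argument of the kind familiar in reinforcement learning \citep{AMK13}. The lower bounds draw on collision tests with small memory \citep{DGKR19}, domain compression \citep{ACHST20}, the packing of many variables into one answer as in birthday repetition \citep{AIM14}, and the routing of constraints \citep{DM11}.

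\section{POMDPs and memoryless controllers}

A POMDP has $n$ states, $k$ actions and $m$ observations. It is specified by rational transition probabilities, a starting distribution, costs $c(\sigma,a)\in[0,1]$, and a discount factor $\g<1$. Each state $\sigma$ displays an observation $o(\sigma)$. A \emph{memoryless controller} $\p=(\pi_1,\ldots,\pi_m)$ draws its action from the distribution $\pi_o$ whenever it sees $o$. It is \emph{blind} if $m=1$. With the normalization of \citet{VLB12}, its cost is
\be
 J(\p)=(1-\g)\sum_{t\ge0}\g^t\,\E\,c(S_t,A_t)\in[0,1],
 \label{eq-J}
\ee
where $S_t$ and $A_t$ are the state and the action at time $t$. This cost can be computed by solving a linear system. We write $J^*$ for its minimum, and call $\p$ \emph{$\e$-optimal} if $J(\p)\le J^*+\e$.

\begin{definition}[The \apx\ problem]
Given a POMDP and $\e\in(0,1)$, output a number within $\e$ of $J^*$.
\end{definition}

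Our algorithm also returns an $\e$-optimal controller, while our lower bounds apply already to the number.

Other models reduce to this one. Random observations are handled by storing the last observation in the state. A controller with $v$ nodes, which draws an action and a next node given its current node and observation, is a memoryless controller for a product POMDP. That POMDP has at most $nmv$ states, $kv$ actions and $mv$ observations.

Throughout we write
\[
 H=\frac1{1-\g},\qquad M=\max\{e,\ln n\},\qquad \lambda=\frac{M}{\ln M},\qquad \rho=\min\{H,\lambda\}.
\]
A controller is \emph{$s$-sparse} if each $\pi_o$ is uniform on a multiset of $s$ actions. We will use the following identity. If an event has probability $X$ in each step, independently, then the number $\tau$ of steps up to and including its first occurrence satisfies
\be
 \E\,\g^\tau=\frac{X}{X+\kappa},\qquad\text{where }\kappa=\frac1{H-1}.
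 \label{eq-wait}
\ee

\section{Approximation result}

We will replace a controller by the empirical distribution of $s$ samples from it. The environment can notice the replacement only through repeated samples, and we show that its bounded memory limits how well it can do so.

A \emph{program} of length $T$ and width $n$ is a process $S_0,\ldots,S_T$ that reads one symbol from a finite alphabet in each step. The state $S_0$ has a fixed distribution, and on reading $x$ the program draws $S_{t+1}$ from a kernel $K_t(\cdot\,|\,S_t,x)$. Each $S_t$ with $t<T$ ranges over at most $n$ values, and $S_T\in\{0,1\}$. Let $F(p)$ be the probability that $S_T=1$ when the symbols are drawn independently from $p$.

\begin{lemma}\label{lem:resample}
If $\hat p$ is the empirical distribution of $s$ independent draws from $p$, then
\[
 \big|\E F(\hat p)-F(p)\big|\le\min\Big\{\frac{T(T-1)}{2s},\ \frac{8T\lambda}{s}\Big\}.
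\]
\end{lemma}
\begin{proof}
Let $x_1,\ldots,x_s$ be the draws, and let $i_0,\ldots,i_{T-1}$ be independent and uniform in $\{1,\ldots,s\}$. Run the program on the symbols $X_t=x_{i_t}$. This run ends in $1$ with probability $\E F(\hat p)$. Given that the indices are distinct, the symbols are independent draws from $p$, which proves the first bound. Below, $\E$ refers to this run and $\E_p$ to a single fresh symbol.

Suppose that $f(\sigma,x)\in[-1,1]$ satisfies $\E_pf(\sigma,\cdot)=0$ and $\E_pf(\sigma,\cdot)^2\le v(\sigma)$ for every $\sigma$. We claim that for $t<T$,
\be
 \big|\E f(S_t,X_t)\big|\le\frac\lambda s\,\big(1+T\,\E\,v(S_t)\big).
 \label{eq-key}
\ee
Condition on $i_0,\ldots,i_{t-1}$, and let $U$ be the set of these indices. A draw $x_i$ with $i\notin U$ is independent of $S_t$, so
\[
 \E f(S_t,X_t)=\frac1s\,\E\sum_{i\in U}f(S_t,x_i).
\]
Let $\theta=\ln M$. For $|z|\le1$ we have $e^{\theta z}\le1+\theta z+Mz^2$. Since $|U|\le T$, for each fixed $\sigma$ the variable
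\[
 Y_\sigma=\theta\sum_{i\in U}f(\sigma,x_i)-TMv(\sigma)
\]
satisfies $\E e^{Y_\sigma}\le1$. By Jensen's inequality, $\E Y_{S_t}\le\ln\sum_\sigma\E e^{Y_\sigma}\le\ln n\le M$. Dividing by $s\theta$ and averaging over the indices bounds $\E f(S_t,X_t)$ from above as in \eq{key}. The same argument applies to $-f$.

Let $V_t(\sigma)$ be the probability of ending in $1$ from $S_t=\sigma$ when the remaining symbols are fresh draws from $p$. Let $\nu_t(\sigma)$ be the variance of $V_{t+1}(\sigma')$ when $x\sim p$ and $\sigma'\sim K_t(\cdot\,|\,\sigma,x)$. For $j=1,2$, let $f_{t,j}(\sigma,x)$ be the sum $\sum_{\sigma'}K_t(\sigma'|\sigma,x)V_{t+1}(\sigma')^j$ minus its mean over $x\sim p$. Then
\begin{align}
 \E V_{t+1}(S_{t+1})&=\E V_t(S_t)+\E f_{t,1}(S_t,X_t),\label{eq-m1}\\
 \E V_{t+1}(S_{t+1})^2&=\E V_t(S_t)^2+\E\nu_t(S_t)+\E f_{t,2}(S_t,X_t).\label{eq-m2}
\end{align}
Conditional expectation does not increase variance, and squaring is $2$-Lipschitz on $[0,1]$. Hence $\E_pf_{t,1}(\sigma,\cdot)^2\le\nu_t(\sigma)$ and $\E_pf_{t,2}(\sigma,\cdot)^2\le4\nu_t(\sigma)$.

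Put $\beta=T\lambda/s$ and $\mathcal V=\sum_{t<T}\E\nu_t(S_t)$. Summing \eq{m1} and \eq{m2} over $t$ and applying \eq{key} gives
\[
 \big|\E F(\hat p)-F(p)\big|\le\beta(1+\mathcal V),\qquad \mathcal V\le1+\beta(1+4\mathcal V).
\]
If $\beta\le1/8$, then $\mathcal V\le9/4$ and the error is at most $13\beta/4$. If $\beta>1/8$, the bound $8\beta$ is trivial.
\end{proof}

\begin{theorem}\label{thm:upper}
For every POMDP and every $s\ge1$, some $s$-sparse controller has cost at most $J^*+8H\rho/s$. An $\e$-optimal memoryless controller can be found deterministically in time $k^{O(mH\rho/\e)}$ times a polynomial in the input length.
\end{theorem}
\begin{proof}
Let $\p$ be optimal. Take as symbols the vectors $(a_1,\ldots,a_m)$ of actions, with distribution $p=\pi_1\times\cdots\times\pi_m$. For $t\ge0$, consider the program of length $T=t+1$ that simulates the POMDP, using in state $\sigma$ the component $a_{o(\sigma)}$ of the current symbol. In its last step it moves to $1$ with probability $c(S_t,A_t)$.

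Under $p$, this program ends in $1$ with probability equal to the expected cost of $\p$ at time $t$. Under $\hat p$, the same holds for the $s$-sparse controller $\hat\p$ formed by the $m$ marginals of $\hat p$. With the weights $(1-\g)\g^t$ of \eq{J}, the average of $T$ is $H$ and the average of $T(T-1)/2$ is $\g H^2$. Lemma~\ref{lem:resample} therefore gives
\[
 \E J(\hat\p)\le J^*+\min\{H^2,\,8H\lambda\}/s ,
\]
and some outcome of $\hat\p$ is at least as good as the average. The algorithm takes $s=\lceil8H\rho/\e\rceil$ and evaluates all $s$-sparse controllers, of which there are at most $k^{ms}$.
\end{proof}

The exponent must depend on $\e$, even for $m=1$ and $\g=1/2$. This follows from the construction of \citet{VLB12} with one added state. Given a graph with adjacency matrix $\mathbf G$, start in a state of cost zero, let action $a$ lead to state $a$, and use the cost matrix $\mathbf G+\mathbf I$ in the other states. By the theorem of \citet{MS65}, $1/(2J^*)$ is the stability number of the graph. Accuracy $\e=1/(4j^2)$ thus decides whether there is an independent set of size $j$, a problem that is W[1]-hard in the parameter $j$.

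\section{Connection to uniformity testing}

We next construct an MDP that penalizes every deviation from the uniform distribution on many actions. It shows that Theorem~\ref{thm:upper} gives the right number of actions, and it is also the main part of our hardness reduction.

Let $r\ge2$, $H\ge2r+1$ and $g\ge1$ be integers, and set
\be
 W=\Big\lfloor\frac{H-1}{2r}\Big\rfloor,\qquad s=gWr^2,\qquad n_0=16g^4W(2r^2)^r+2 .
 \label{eq-par}
\ee
Note that $gHr/5\le s\le gHr/2$. Let $u$ be the uniform distribution on $s$ actions.

\begin{lemma}\label{lem:test}
In time polynomial in $n_0$ one can construct an MDP with horizon $H$, $s$ actions and at most $n_0$ states, in which every blind controller $w$ satisfies
\[
 J(w)\ge J(u)+\frac{\|w-u\|_1^2}{8000\,g}.
\]
\end{lemma}
\begin{proof}
\emph{Construction.} Take $2Wr^2$ buckets. Divide them into $W$ \emph{windows} of size $L=2r^2$, and also into $Wr^2$ pairs. Assign $g$ of the actions to each pair.

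The starting state selects a uniformly random window, and a vector $\xi\in\{\pm1\}^g$ of four-wise independent uniform signs. Polynomials of degree at most three over a binary field provide such a family with at most $16g^4$ members. Both choices are kept in the state. Let $\bar\xi$ be the mean of the entries of $\xi$. Each time the $j$th action of a pair is played, it \emph{hits} the first bucket of the pair with probability $\frac12+\frac14(\xi_j-\bar\xi)$, and the second bucket otherwise.

The MDP records which buckets of its window have been hit. If one of them is hit twice, it enters an absorbing rejecting state. Once $r$ distinct ones have been hit, it enters an absorbing accepting state. The accepting state costs $0$ and all other states cost $1$.

Fix $\xi$, and let $x$ be the distribution of the bucket hit in one step. Let $z_i/W$ be the mass of window $i$, and let $y_i$ be the conditional distribution within it (uniform if $z_i=0$). By \eq{wait}, the cost given $\xi$ is $1-R(x)$, where
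\[
 R(x)=\avg_i D(y_i)\,G(z_i),\qquad D(y)=r!\,e_r(y),\qquad G(z)=\Big(\frac z{z+\chi}\Big)^r .
\]
Here $e_r$ is the elementary symmetric polynomial of degree $r$, and $\chi=W\kappa$ satisfies $1/4\le r\chi\le1/2$. Let $D_0$ and $R_0$ be the values of $D$ and $R$ at uniform distributions. Then $D_0\ge1/2$ and $G(1)\ge1/2$, so $R_0=D_0G(1)\ge1/4$.

\emph{Deviation within a window.} Let $h\le2$ be the $\ell_1$ distance of $y$ from the uniform distribution. We show that
\be
 D(y)\le D_0\,(1-h^2/20).
 \label{eq-D}
\ee
We follow the classical proof of Newton's inequalities. Put $v=Ly$ and differentiate the polynomial $\prod_l(t-v_l)$ exactly $L-r$ times. By Rolle's theorem the result has $r$ nonnegative roots $v'_l$, and $e_j(v')/\binom rj=e_j(v)/\binom Lj$ for $j\le r$. The case $j=1$ says that the $v'_l$ have mean $1$. The case $j=2$ then gives
\[
 \sum_l(v'_l-1)^2=\frac{r(r-1)}{L(L-1)}\sum_l(v_l-1)^2\ge\frac{r(r-1)}{L-1}\,h^2\ge\frac{h^2}4 .
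\]
The case $j=r$ gives $D(y)/D_0=\prod_lv'_l$. Since $\ln t\le t-1-\frac14\min\{(t-1)^2,1\}$ and $h^2/4\le1$, this product is at most $e^{-h^2/16}\le1-h^2/20$.

\emph{Deviation between windows.} Let $\beta=r\chi/(1+\chi)\in[1/5,1/2]$. For $z\ge0$, write $t=z-1$ and $\omega=1+(1-\beta)t>0$. If $z>0$, Bernoulli's inequality gives
\[
 \frac{G(1)}{G(z)}=\Big(1-\frac{\chi t}{z(1+\chi)}\Big)^r\ge1-\frac{\beta t}z=\frac\omega z .
\]
Hence, for all $z\ge0$,
\be
 \frac{G(z)}{G(1)}\le\frac z\omega=1+\beta t-\frac{\beta(1-\beta)t^2}{\omega}.
 \label{eq-G}
\ee
Over the windows, the $t_i$ have average $0$ and the $\omega_i$ have average $1$. From \eq{D}, \eq{G} and two applications of the Cauchy--Schwarz inequality, using $\beta(1-\beta)\ge4/25$, we get
\begin{align*}
 1-\frac{R(x)}{R_0}&\ge\avg_i\frac{\beta(1-\beta)t_i^2+z_ih_i^2/20}{\omega_i}\\
 &\ge\frac1{80}\avg_i\frac{(3|t_i|+\sqrt{z_i}\,h_i)^2}{\omega_i}
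 \ \ge\ \frac1{80}\Big(\avg_i\big(3|t_i|+\sqrt{z_i}\,h_i\big)\Big)^2 .
\end{align*}
Let $\bar u$ be uniform on the buckets. Then $\|x-\bar u\|_1\le\avg_i(|t_i|+z_ih_i)$, and $z_ih_i\le\sqrt{z_i}\,h_i+2|t_i|$. Therefore
\be
 R_0-R(x)\ge\|x-\bar u\|_1^2/320 .
 \label{eq-R}
\ee

\emph{From actions to buckets.} Consider one pair. Let its actions have probabilities $w_1,\ldots,w_g$ with mean $\bar w$, and let its buckets have probabilities $x_+$ and $x_-$. Then
\[
 x_++x_-=g\bar w,\qquad x_+-x_-=\tfrac12\sum_j\xi_j(w_j-\bar w).
\]
In particular $w=u$ gives $x=\bar u$ for every $\xi$, so $J(u)=1-R_0$.

A sum $Z=\sum_j\xi_ja_j$ has $\E Z^2=\|a\|_2^2$ and $\E Z^4\le3\|a\|_2^4$. H\"older's inequality then gives $\E|Z|\ge\|a\|_2/\sqrt3\ge\|a\|_1/\sqrt{3g}$. Thus
\[
 \sum_j|w_j-1/s|\le2\sqrt{3g}\;\E|x_+-x_-|+|x_++x_--g/s| .
\]
Both $|x_+-x_-|$ and $|x_++x_--g/s|$ are at most the contribution of this pair to $\|x-\bar u\|_1$. Summing over the pairs gives $\|w-u\|_1\le5\sqrt g\;\E\|x-\bar u\|_1$. The lemma follows from \eq{R} and Jensen's inequality.
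\end{proof}

\begin{theorem}\label{thm:support}
There is a constant $c>0$ such that the following holds for all large $n$. Let $m\ge1$ and $H\ge5$ be integers, let $\e\le c$, and suppose that $mH/\e\le n^{1/10}$. Then there is a POMDP with at most $n$ states and actions, $m$ observations and horizon $H$, in which every $\e$-optimal memoryless controller uses on average at least $cH\rho/\e$ actions per observation.
\end{theorem}
\begin{proof}
Take $r=\max\{2,\lfloor\rho/20\rfloor\}$ and $g=\lfloor1/(16000\e)\rfloor$. Then $r\ge\rho/40$, so $s=\Omega(H\rho/\e)$. For large $n$ we have $(2r^2)^r\le n^{1/10}$, and hence $mn_0\le n$ and $s\le n$.

Take $m$ copies of the MDP of Lemma~\ref{lem:test}, let copy $o$ display observation $o$, and start in a uniformly random copy. If a controller uses on average at most $s/2$ actions per observation, then $\avg_o\|\pi_o-u\|_1\ge1$. By Jensen's inequality its cost exceeds $J^*$ by at least $1/(8000g)\ge2\e$.
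\end{proof}

\section{Hardness result}

A good controller can be forced to use many actions. We now let each of these actions carry $\Theta(\ln n)$ bits of a solution to a constraint problem.

A \emph{$(d,\delta)$-system} has $N$ variables over an alphabet $\Sigma$, and constraints on ordered pairs (tail, head) of distinct variables. Each variable occurs in at most $d$ constraints. It is promised that either the system is satisfiable or every assignment violates at least $\delta N$ constraints.

We use the nearly linear PCP theorem of \citet{Dinur07}, in its bounded-degree form. It states that, for some fixed $\Sigma$, $d$ and $\delta>0$, \sat\ formulas with $\ell$ clauses reduce in polynomial time to $(d,\delta)$-systems with at most $\ell(\ln\ell)^{O(1)}$ variables.

We say that a system has \emph{shape} $(m,K,\Lambda)$ if its variables are divided into $m$ groups of size $K$, and each group shares constraints with at most $\Lambda$ groups, itself included. The groups will become observations. The next lemma is a standard routing argument, needed only when $m>1$.

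\begin{lemma}\label{lem:route}
Let $C=1+d(2j+1)$. A $(d,\delta)$-system with $D^jK$ variables can be transformed in polynomial time into a $(2d,\delta/C)$-system of shape $(D^j,CK,jD)$ that is satisfiable exactly when the original is.
\end{lemma}
\begin{proof}
Identify the variables with the positions in $\{1,\ldots,D\}^j\times\{1,\ldots,K\}$. By K\"onig's edge-coloring theorem, the constraints split into $d$ classes, in each of which the map from tails to heads extends to a permutation of the positions. Any permutation of a product of $j+1$ sets can be written, in polynomial time, as a composition of $2j+1$ permutations that each alter a single coordinate \citep{Benes65}.

For each class, add $2j+1$ layers of new variables, one variable per position in each layer. Starting from the original variables, link consecutive layers by equality constraints along these permutations. Move each constraint of the class so that it joins its head to the variable of the last layer at the same position. Group all variables by the first $j$ coordinates of their position.

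The shape and the degree are as stated, and a satisfying assignment extends along the equalities. Distinct original constraints have been replaced by paths with no constraint in common. If the original variables violate an original constraint, then some constraint on its path is violated.
\end{proof}

\begin{lemma}\label{lem:reduce}
For fixed $\Sigma,d,\delta$ there is a constant $c\in(0,1)$ with the following property. Let $r,H,g,s,n_0$ be as in \eq{par}. Consider a $(d,\delta)$-system of shape $(m,K,\Lambda)$ with $K\ge s$, and put $q=\lceil2K/s\rceil$. Suppose that
\be
 r\le\max\{2,\ \min\{q,s\}/\Lambda\}.
 \label{eq-cond}
\ee
Then one can construct a number $J_0$ and a POMDP with horizon $H$, $m$ observations, $k=s|\Sigma|^q$ actions and at most $m(n_0+dqk+2)$ states, in time polynomial in these sizes, such that $J^*\le J_0$ if the system is satisfiable and $J^*\ge J_0+c/g$ otherwise.
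\end{lemma}
\begin{proof}
\emph{Blocks.} Let $p=\min\{q,s\}$. We first divide each group into $s$ blocks of at most $q$ variables, so that any two blocks, equal or not, are joined by at most $\mu=3d^2q/p$ constraints.

Place the variables one at a time, and call two blocks \emph{crowded} if at least $2d^2q/s$ constraints already join them. A block meets at most $dq$ constraints, so it is crowded with at most $s/(2d)$ blocks. When a variable is to be placed, at most $s/2$ blocks are therefore crowded with a block that holds one of its neighbors. Fewer than $s/2$ blocks of its group are full. Put it in a block of its group of neither kind. No two blocks are then ever joined by more than $2d^2q/s+d\le\mu$ constraints.

\emph{Construction.} An action consists of a block number and a string in $\Sigma^q$. Under observation $o$, it is read as a labeling of that block of group $o$. One labeled block \emph{conflicts} with another if their labels violate some constraint with tail in the first block and head in the second.

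The POMDP starts by choosing $o$ uniformly and running one of two tests, each with probability $1/2$.

The first test is the MDP of Lemma~\ref{lem:test}. It displays $o$ throughout and looks only at block numbers. Let $J_0$ be half the cost of $u$ in this MDP.

The second test displays $o$ once and stores $o$ and the action $a$ that is played. It lists the constraints with tail in the block of $a$ in $dq$ slots, some of which may be empty. In each later step it selects a fresh uniform slot and displays the group of the head of that constraint, or $o$ if the slot is empty. If $a$ conflicts with the action then played, the test enters an absorbing state of cost $1$. All its other states cost $0$.

If the system is satisfiable, play a uniformly random block labeled by a fixed satisfying assignment. No conflict ever occurs, and the cost is $J_0$.

\emph{Soundness.} Suppose that the system is unsatisfiable. Write $N=mK$ and $\zeta=\delta/(12d)$, and note that $q\le3K/s$. Fix a controller, and let $w_o$ be the distribution of block numbers under $\pi_o$. By Lemma~\ref{lem:test}, the first test contributes at least $J_0$ to the cost. If $\avg_o\|w_o-u\|_1\ge\zeta$, it contributes at least $J_0+\zeta^2/(16000g)$. So assume that this average is below $\zeta$.

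Call a block \emph{heavy} if its probability is at least $1/(2s)$, and call a constraint \emph{live} if both its variables lie in heavy blocks. At most $2sm\zeta$ blocks are not heavy, so at most $2sm\zeta dq\le\delta N/2$ constraints are not live. Label the variables of the heavy blocks independently, each according to its distribution under the controller conditioned on its block. The expected number of violated live constraints is at least $\delta N/2$.

For a stored action $a$ and a live constraint $e$ with tail in its block, let $\varphi_e(a)$ be the probability that $e$ is violated when the tail is labeled by $a$ and the head is labeled at random as above. Put $y(a)=\sum_e\varphi_e(a)/(dq)\in[0,1]$. Each heavy block is stored with probability at least $1/(2ms)$, so
\be
 \E\,y(a)\ge\frac1{2ms}\cdot\frac1{dq}\cdot\frac{\delta N}2\ge\zeta .
 \label{eq-y}
\ee

Fix $a$, and let $X$ be the probability of a conflict in one later step. For a group $o'$, let $l_{o'}$ be the number of listed constraints with head in $o'$, and let $f_{o'}\le l_{o'}$ be the sum of $\varphi_e(a)$ over the live ones among them. The test displays $o'$ with probability at least $l_{o'}/(dq)$. Each heavy block of $o'$ is then played with probability at least $1/(2s)$. Given that block, a conflict has probability at least the largest $\varphi_e(a)$ among the at most $\min\{\mu,l_{o'}\}$ listed constraints entering it. Summing over the at most $\Lambda$ groups with $l_{o'}>0$,
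\[
 X\ge\frac1{2sdq}\sum_{o'}\frac{l_{o'}f_{o'}}{\min\{\mu,l_{o'}\}}
 \ge\frac1{2sdq}\max\Big\{\sum_{o'}f_{o'},\ \frac1\mu\sum_{o'}f_{o'}^2\Big\}.
\]
Now $\sum f_{o'}=dqy$, and $\sum f_{o'}^2\ge(dqy)^2/\Lambda$ by the Cauchy--Schwarz inequality. Using \eq{cond} and $r/s\ge2\kappa/g$, we obtain
\[
 X\ge\frac{y^2}{6ds}\max\Big\{1,\frac p\Lambda\Big\}\ge\frac{y^2r}{12ds}\ge\frac{y^2\kappa}{6dg}.
\]
By \eq{wait} and \eq{y}, the cost of the second test is
\[
 \g\,\E\frac X{X+\kappa}\ge\frac45\cdot\frac{\E y^2}{7dg}\ge\frac{\zeta^2}{9dg}.
\]
In both cases the total cost is at least $J_0+c/g$, with $c=\zeta^2/(16000d)$.
\end{proof}

We state the lower bound for parameters that vary with $n$. Call $m(n)$, $H(n)$, $\e(n)$ \emph{admissible} if $m$, $H$ and $1/\e$ are nondecreasing integer functions computable in polynomial time, with $H\ge5$, with $mH/\e\le n^{1/10}$ for large $n$, and with $\Phi(2n)=O(\Phi(n))$ for the function $\Phi$ in \eq{Phi}.

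\begin{theorem}\label{thm:lower}
For every $\eta\in(0,1)$ there is $\e_0>0$ with the following property. Let $m,H,\e$ be admissible, with $\e\le\e_0$ and $\Phi^{1-\eta}\ge\ln n$ for large $n$. Suppose that \apx\ with accuracy $\e$ can be solved in time $\exp(O(\Phi^{1-\eta}))$ on POMDPs of description length $n^{O(1)}$ with at most $n$ states and actions, at most $m$ observations and horizon $H$. Then \sat\ formulas with $\ell$ clauses can be decided in time $\exp(O(\ell^{1-\eta/2}))$. For blind controllers, $\e_0$ does not depend on $\eta$.
\end{theorem}

The condition $\Phi^{1-\eta}\ge\ln n$ only ensures that the allowed time suffices to read the input. It holds for all small $\eta$ when $mH/\e\ge(\ln n)^{\Omega(1)}$.

\begin{proof}
Let $\Sigma,d,\delta$ be the constants of the PCP theorem. Put $j=\lceil4/\eta\rceil$ and $C=1+d(2j+1)$. Let $c$ be the constant of Lemma~\ref{lem:reduce} for $(2d,\delta/(2C))$-systems, and let $\e_0=c/3$. Implied constants below may depend on $\eta$. For a given large $n$, set
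\[
 D=\lfloor m^{1/j}\rfloor,\qquad \Lambda=jD,\qquad r=\max\Big\{2,\Big\lfloor\frac\rho{20\Lambda}\Big\rfloor\Big\},\qquad g=\Big\lfloor\frac c{3\e}\Big\rfloor,
\]
and define $W,s,n_0$ by \eq{par}. Let $K=\lfloor c_1s\ln n\rfloor$, where the constant $c_1>0$ is small enough that $q=\lceil2CK/s\rceil$ satisfies $|\Sigma|^q\le\sqrt n$. Since $D^j\ge m/2^j$ and $r\ge\rho/(40\Lambda)$, there is a constant $c_2>0$ with
\[
 D^jK=\Omega(\Phi/\Lambda)\qquad\text{and hence}\qquad D^jK\ge c_2\,\Phi^{1-\eta/4}.
\]

Given a formula, apply the PCP theorem to obtain a system with $N\le\ell(\ln\ell)^{O(1)}$ variables. Let $n$ be the least large enough power of two with $c_2\Phi(n)^{1-\eta/4}\ge N$. By admissibility, $\Phi(n)^{1-\eta/4}=O(N)$. Take $\lfloor D^jK/N\rfloor$ disjoint copies of the system and add isolated variables, to obtain a $(d,\delta/2)$-system with exactly $D^jK$ variables. Apply Lemma~\ref{lem:route} and then Lemma~\ref{lem:reduce}.

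We check the hypotheses of the latter. Clearly $CK\ge s$. If $r>2$, then $r\Lambda\le\rho/20$, while $q=\Theta(\ln n)\ge\rho$ and $s\ge Hr/5\ge\rho/5$. So \eq{cond} holds. Moreover $(2r^2)^r\le n^{1/10}$, $mg^4W\le n^{2/5}$ and $mk\le n^{3/5}\ln n$. The POMDP therefore has at most $n$ states and actions.

The optimal costs in the two cases differ by at least $c/g\ge3\e$, so an answer to \apx\ decides the formula. The reduction takes time $n^{O(1)}\le\exp(O(\Phi^{1-\eta}))$. Finally,
\[
 \Phi^{1-\eta}=O(N^{1-3\eta/4})=O(\ell^{1-\eta/2}).
\]
For $m=1$ we omit Lemma~\ref{lem:route} and take $C=D=\Lambda=1$, so that $c$ is an absolute constant.
\end{proof}

\section{An inapproximable case}

When the horizon is polynomially long, no nontrivial guarantee is possible, even for an algorithm that may return a larger controller. We include the short proof to complete the picture. It repeats the hidden-clause test that underlies the hardness results of \citet{PT87} and \citet{LGM01}.

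\begin{theorem}\label{thm:np}
From a \sat\ formula with $N$ variables and $\ell$ clauses and an integer $j\ge1$, one can construct in time polynomial in $N,\ell,j$ an unobserved MDP with $O(jN\ell^2)$ states and horizon $H=2^jj\ell N^2$ with the following properties. If the formula is satisfiable, some blind controller has cost at most $2^{-j}$. Otherwise every policy, even a randomized and time-dependent one, has cost at least $1-2^{-j}$.
\end{theorem}
\begin{proof}
An action is a pair consisting of a variable and a truth value. The MDP runs $j\ell$ rounds. In each round it secretly chooses a uniformly random clause. It waits for an action on the first variable, then for one on the second, and so on, remembering whether one of the values read satisfies the clause. If the clause is unsatisfied at the end of the round, the MDP enters an absorbing rejecting state. After the last successful round it enters an absorbing state of cost $0$. All other states cost $1$.

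The uniform distribution on the $N$ pairs of a satisfying assignment passes all rounds. It does so after $\tau$ steps, where $\E\tau=j\ell N^2$, and its cost is $1-\E\g^\tau\le\E\tau/H=2^{-j}$.

Suppose that the formula is unsatisfiable. Any policy produces an action sequence that is independent of the hidden clauses. This sequence alone determines the assignment read in each round. All rounds are therefore passed with probability at most $(1-1/\ell)^{j\ell}\le2^{-j}$.
\end{proof}

Taking $j$ constant and adding unreachable states shows that, for every $\alpha>0$ and $\e<1/2$, \apx\ is NP-hard for $m=1$ and $H\le n^\alpha$. Taking $j$ to be a large power of $N\ell$ shows that, when $\g$ is given in binary, approximating $J^*$ within a factor $2^{n^{1-\alpha}}$ is NP-hard.

\section{Conclusions}

Small stochastic controllers are often proposed as a tractable substitute for optimal POMDP policies. We have measured how far this holds for approximate optimization. We showed that (1) in the worst case a near-optimal memoryless controller needs $\Theta(H\rho/\e)$ actions per observation, (2) one can be found in time $\exp(O(\Phi))$, and (3) under SH the exponent $\Phi$ cannot be improved by any fixed power. The resulting algorithm is polynomial when the horizon, the accuracy and the size of the controller are fixed. As these grow, searching the restricted class becomes harder than searching all policies.

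The bound on the number of actions is unconditional, but the lower bound on time is conditional and leaves a factor $\Phi^{o(1)}$ in the exponent. It gives no information when $mH/\e=(\ln n)^{o(1)}$. In particular, for fixed $H$ and $\e$ we have not shown that the degree $O(H^2/\e)$ of our polynomial running time is optimal for all algorithms. It also remains open whether the exponent for finite-state controllers must grow linearly with the number of nodes.

\end{document}
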